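# Difference cycles of arbitrary codimension on unitary Rapoport–Zink spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terstiege proved that special difference divisors on the unitary Rapoport–Zink space are regular. We define difference cycles in every codimension. Whenever the special cycle has the expected codimension, we show that the difference cycle is a local complete intersection and compute its embedding dimension at every point. This determines its regular locus exactly. In the optimal range where the special cycle is flat, the difference cycles are normal and form its normalization. The results also hold over $\mathbb Q_2$.

## 1. Introduction

### Setting

Let $F_0/\mathbb Q_p$ be a finite extension with uniformizer $\pi$ and residue field $\mathbb F_q$. Assume that $p$ is odd or that $F_0=\mathbb Q_2$. Let $F/F_0$ be the unramified quadratic extension, with ring of integers $O$ and residue field $\kappa$ of order $Q=q^2$. Put $W=O_{\breve F}$ and $k=W/\pi$.

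Let $\mathcal N/W$ be the unitary Rapoport–Zink space of signature $(1,n-1)$ and hyperspecial level. Let $Y/W$ be the canonical lift of signature $(0,1)$, and let $\mathbb V$ be the hermitian space of special homomorphisms [KR]. An $O$-lattice $L\subset\mathbb V$ of rank $m\ge1$ defines a special cycle $\mathcal Z(L)$, with ideal sheaf $\mathcal I_L$. If $L$ is integral, its *type* $t(L)\le m$ is the dimension of the radical of $L/\pi L$.

**Definition.** The *difference cycle* $\mathcal D(L)\subset\mathcal Z(L)$ is defined by the ideal quotient
$$\Big(\mathcal I_L:\prod_{L'}\mathcal I_{L'}\Big),\qquad L\subset L'\subset\pi^{-1}L,\quad L'/L\cong\kappa .$$

For $L=Oj$ this is Terstiege's divisor $\mathcal D(j)=\mathcal Z(j)-\mathcal Z(j/\pi)$.

For $x\in\mathcal N(k)$ put $\Lambda_x=\{j\in\mathbb V: x\in\mathcal Z(j)\}$. Then $\pi\Lambda_x^\vee\subset\Lambda_x\subset\Lambda_x^\vee$, and $t(\Lambda_x)=2d(x)+1$ is odd (see Lemma 3). For $x\in\mathcal Z(L)(k)$ put
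$$c_x(L)=\dim_\kappa\,(L\cap\pi\Lambda_x^\vee)/\pi L\ \le\ t(L).$$

### Previous results

Terstiege [T] proved that $\mathcal D(j)$ is regular for $F_0=\mathbb Q_p$ and $p$ odd. The best result I know is due to Zhu [Z]. For odd $p$, he proves regularity for every $F_0$, and also for GSpin spaces, and he determines the formally smooth locus. Both papers concern divisors.

In higher codimension, Li–Zhu [LZu] show that the cycle of a vertex lattice is smooth over $k$. Li–Zhang [LZa] decompose the horizontal part of $\mathcal Z(L)$ into quasi-canonical lifts when $m=n-1$. For orthogonal Shimura varieties of signature $(n,2)$ and self-dual level, Howard–Madapusi [HM] prove that special cycles of rank at most $(n-4)/3$ are flat. In rank at most $(n-4)/2$, a certain open "non-degenerate" locus in those cycles is normal [HM, Ma].

### New results

**Theorem 1.** *Let $L\subset\mathbb V$ be integral of rank $m$, with $m+t(L)\le n+2$.*

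1. *$\mathcal Z(L)$ and $\mathcal D(L)$ are local complete intersections of codimension $m$, and they have the same $k$-points.*
2. *At every such point $x$,*
$$\operatorname{embdim}\widehat{\mathcal O}_{\mathcal D(L),x}-\dim\widehat{\mathcal O}_{\mathcal D(L),x}=\max\{0,\ c_x(L)-d(x)-1\}.$$
*Thus $\mathcal D(L)$ is regular at $x$ if and only if $c_x(L)\le d(x)+1$. It is formally smooth over $W$ at $x$ if and only if $L$ is saturated in $\Lambda_x$ and $c_x(L)\le d(x)$.*
3. *The singular locus of $\operatorname{Spec}\widehat{\mathcal O}_{\mathcal D(L),x}$ has dimension at most $t(L)-2$.*
4. *Suppose $m+t(L)\le n$, which is automatic if $m\le n/2$. Then $\mathcal Z(L)$ is flat over $W$ and reduced, and $\mathcal D(L)$ is flat and normal. The irreducible components of $\operatorname{Spec}\widehat{\mathcal O}_{\mathcal Z(L),x}$ are the pairwise distinct schemes $\operatorname{Spec}\widehat{\mathcal O}_{\mathcal D(L'),x}$ with $L\subset L'\subset L_F\cap\Lambda_x$. Hence*
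$$\coprod_{L\subset L'\subset L_F}\mathcal D(L')\longrightarrow\mathcal Z(L)$$
*is the normalization.*

Both numerical bounds are optimal (§8). We write $\langle a_1,\dots,a_m\rangle$ for a diagonal hermitian lattice.

**Theorem 2.** *If $L$ is integral and $t(L)\le1$, then $\mathcal D(L)$ is regular. In particular, all difference divisors are regular, also over $\mathbb Q_2$. If $L$ is as in Theorem 1 and nondegenerate, then $\mathcal D(L)$ is regular if and only if $t(L)\le1$ or $L\cong\langle1,\dots,1,\pi,\pi\rangle$.*

The unitary regularity theorems of [T] and [Z] are the case $m=1$, $p$ odd. To my knowledge, the general results for $m\geq 2$ are new, and so is the case $p=2$. We do not treat GSpin spaces.

### Method

We construct a one-dimensional formal $O$-module $G$ over $\widehat{\mathcal O}_{\mathcal N,x}$ and an $O$-linear map $\delta$ from $\Lambda_x$ to its points, such that $\mathcal Z(j)$ is the zero locus of $\delta(j)$. The difference cycle then becomes a condition of Drinfeld level type, and we compute the linear terms of its equations.

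The role of $G$ is modelled on Artin's use of the formal Brauer group [A]. Formal groups of extensions are familiar from Serre–Tate theory and its generalizations by Moonen [Mo] and Chai. The lattice chains of §2 go back to Ogus [O] and Vollaard [V]. Lemma 7 adapts an argument of Drinfeld [D, §4].

## 2. Dieudonné modules

In §§2–5, $K\supset k$ is any algebraically closed field, and $W$ denotes its ring of $O_{F_0}$-Witt vectors, with Frobenius $\sigma$. A *divisible $O$-module* is a $p$-divisible group with an $O$-action whose restriction to $O_{F_0}$ is strict.

We use the following standard facts about the covariant Dieudonné crystal $\mathbb D$. See [Me, BBM] for $F_0=\mathbb Q_p$, and [F, Appendix B] and [ACZ] for the relative theory, which uses $O_{F_0}$-divided powers.

* **(C1)** $\mathbb D$ is exact and compatible with base change, and $\operatorname{Lie}H=\mathbb D(H)/\operatorname{Fil}(H)$. The $O$-action gives these modules a $\mathbb Z/2$-grading.
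* **(C2)** Lifts of $H$ along a square-zero thickening correspond to lifts of $\operatorname{Fil}$. A homomorphism lifts if and only if it respects the lifted filtrations.
* **(C3)** For $H$ over $K[T]/T^N$, the value of $\mathbb D(H)$ on $W[T]/T^N$ has a functorial $\sigma$-linear operator $\mathbf F$ of degree one, where $\sigma(T)=T^q$. It is divisible by $\pi$ on the preimage of $\operatorname{Fil}$.

We also use rigidity: quasi-homomorphisms lift uniquely along nilpotent thickenings.

We have $\operatorname{Lie}(Y)_0=0$ and $\operatorname{Fil}(Y)_1=0$. Fix a generator $y$ of $\mathbb D(Y)_0$ that is invariant under $\tau=\pi^{-1}\mathbf F^2$.

Let $X_K$ be a principally polarized divisible $O$-module of signature $(1,n-1)$ over $K$. It need not be supersingular. Let $M=M_0\oplus M_1$ be its Dieudonné module, and put
$$\Gamma=M_0,\qquad C=\mathbf VM_1,\qquad \Lambda=\operatorname{Hom}_O(Y_K,X_K).$$
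Both $C$ and $\tau C=\mathbf FM_1$ have colength one in $\Gamma$, so $\tau$ preserves volumes. The map $j\mapsto j(y)$ identifies $\Lambda$ with $C^{\tau=1}$.

Put $\Gamma_{-1}=C$ and $\Gamma_i=\Gamma+\tau\Gamma+\dots+\tau^i\Gamma$ for $i\geq0$, and let $\Gamma_\infty$ be their union. Since $\tau C\subset\Gamma$,
$$\Gamma_i=\Gamma_{i-1}+W\tau^iv\qquad\text{for all }i\ge0\text{ and }v\in\Gamma\setminus C.\tag{1}$$
Let $h\in\{1,2,\dots,\infty\}$ be the least $i$ with $\pi\Gamma_i\not\subset C$.

**Lemma 3.**

(a) *$h=\infty$ if and only if $X_K$ is supersingular.*

(b) *In that case $\pi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$ and $t(\Lambda)=2d+1$ for some $d\geq0$. Moreover $\Gamma_\infty=\Lambda^\vee_W$, and $\Gamma_\infty/C$ has length $d+1$.*

(c) *Let $U\subset\Lambda$ be saturated, and put $N_i=\Gamma_i+\pi^{-1}U_W$. For $r\ge0$,*
$$\operatorname{length}(N_{r-1}/C)=\min\{r+\operatorname{rk}U,\ \operatorname{length}(N_\infty/C)\}.$$
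*The last length is infinite if $X_K$ is not supersingular.*

*Proof.* (a) Suppose $h<\infty$, and let $v\in\Gamma\setminus C$. Then $\pi\tau^hv\in\tau(\pi\Gamma_{h-1})\subset\tau C\subset\Gamma$, and $\pi\tau^hv\notin C$ by (1). Iterating gives $\pi^a\tau^{ah}v\notin C$ for all $a$. So $\Gamma_\infty$ is unbounded, and $\tau$ is not isoclinic of slope zero. If $h=\infty$, then $\Gamma_\infty$ is a $\tau$-stable lattice, so $\tau$ has slope zero.

(b) Let $\langle\,,\rangle$ be the polarization pairing. A unit multiple of $\pi^{-1}\langle v,\mathbf Fv'\rangle$ extends the hermitian form on $\Lambda$. Duality for this form commutes with $\tau$, and $C^\vee=M_1^\perp=\Gamma$.

Let $d\ge0$ be minimal with $\Gamma_d=\Gamma_{d+1}$. Then $\Gamma_d=\Gamma_\infty$, and $\Gamma_d/C$ has length $d+1$ by (1). The lattice $C\cap\tau C\cap\dots\cap\tau^dC$ has dual $\Gamma_d$. It is therefore $\tau$-stable and has colength $d$ in $C$. Being the largest $\tau$-stable lattice in $C$, it equals $\Lambda_W$. Finally, $\pi\Gamma_\infty$ is $\tau$-stable and contained in $C$, so it lies in $\Lambda_W$.

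(c) Each step of $N_{-1}\subset N_0\subset\cdots$ has length at most one. If $N_i=N_{i+1}$, then $N_i$ contains $\Gamma$ and $\tau N_i$, so $N_i=N_\infty$. It therefore suffices to show that either $N_{-1}/C$ has length $\operatorname{rk}U$, or $N_{-1}=N_0$.

If the first alternative fails, then $A=C\cap\pi^{-1}U_W$ strictly contains $U_W$. If $\tau A\subset C$, then $A$ is $\tau$-stable. It is then spanned by elements of $\Lambda\cap\pi^{-1}U=U$, a contradiction. So $\tau A\not\subset C$. As $\tau A\subset\Gamma$, we get $\Gamma=C+\tau A\subset N_{-1}$. ∎

## 3. The formal module

By (C2), deforming $X_K$ with its action and polarization amounts to deforming the hyperplane $\operatorname{Fil}_0$. So the universal deformation $X$ lives over $R=W[[t_1,\dots,t_{n-1}]]$, and the Kodaira–Spencer map
$$\mathrm{KS}:\operatorname{Der}_W(R,R)\to\operatorname{Hom}(\operatorname{Fil}(X)_0,\operatorname{Lie}(X)_0)$$
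is an isomorphism. Let $\mathfrak m$ be the maximal ideal of $R$, and fix an isomorphism $\operatorname{Lie}(X)_0\cong R$.

Let $B$ be an Artinian local $R$-algebra with residue field $K$. Define $G(B)$ to be the set of isomorphism classes of pairs $(E,s)$, where
$$0\to X_B\to E\to Y_B\to0$$
is an extension of divisible $O$-modules and $s$ is an $O$-linear splitting over $K$. No polarization on $E$ is required. Baer sum and push-out make $G(B)$ an $O$-module. We extend $G$ to complete local $R$-algebras by taking limits. Write
$$\mu_E:\mathbb D(E)_0\to\operatorname{Lie}(E)_0=\operatorname{Lie}(X_B)_0=B$$
for the projection.

Let $I\subset B$ be a square-zero ideal. By (C2), lifting an extension from $B/I$ to $B$ means lifting its filtration compatibly with those of $X_B$ and $Y_B$. In degree 1 there is no choice. In degree 0 one must extend the projection $\mathbb D(X_B)_0\to B$ to $\mathbb D(E)_0$, with prescribed reduction modulo $I$. Hence the fibres of $G(B)\to G(B/I)$ are nonempty, and they are functorially torsors under $\operatorname{Hom}(By,I)=I$.

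In particular, if $(E,s)$ is trivialized modulo $I$ by a splitting $\bar s$, it is classified by its *invariant* $\mu_E(\mathbb D(\bar s)y)\in I$.

Call $\xi\in G(R[[T]])$ a *coordinate* if it vanishes at $T=0$ and has invariant $T$ modulo $T^2$. Coordinates exist, by the surjectivity just shown. The torsor property and induction on the length of $B$ show that a coordinate induces bijections $\mathfrak m_B\to G(B)$. Thus $G$ is a one-dimensional formal $O$-module over $R$. Write
$$[\pi](T)=\sum_{N\ge1}a_NT^N,\qquad u_i=a_{Q^i},\qquad\text{so that }u_0=\pi .$$

For $j\in\Lambda$, let $\delta(j)\in G(R)$ be the trivial extension $X\times Y$ with the splitting $(j,1)$ over $K$. Let $f_j\in\mathfrak m$ be its coordinate. The map $\delta$ is $O$-linear. The automorphisms of the trivial extension over $B$ are the elements of $\operatorname{Hom}_O(Y_B,X_B)$. Therefore
$$j\text{ lifts to }B\iff f_j=0\text{ in }B.\tag{2}$$

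## 4. Linear terms

**Proposition 4.** *There is an isomorphism $\bar\mu:C/\pi C\to\mathfrak m/\mathfrak m^2$ with the following properties, for any coordinate.*

(a) *$a_N\in\mathfrak m$ for $N<Q^h$. If $h<\infty$, then $u_h$ is a unit.*

(b) *For finite $r\le h$, the classes of $u_0,\dots,u_{r-1}$ span $\bar\mu(\pi\Gamma_{r-1})$.*

(c) *The class of $f_j$ is $\bar\mu(j)$, for every $j\in\Lambda$.*

*Proof.* Put $S=R/(t_1,\dots,t_{n-1})^2$, with maximal ideal $\mathfrak n$. This ring is finite free over $W$. We have $\mathfrak n^{i+1}=\pi^i\mathfrak n$ and $\mathfrak n/\mathfrak n^2=\mathfrak m/\mathfrak m^2$.

The ideal $\mathfrak n$ has divided powers, so $\mathbb D(X_S)_0=\Gamma\otimes_WS$. Projection to the Lie algebra gives a $W$-linear map $\mu:\Gamma\to S$ with $\mu^{-1}(\mathfrak n)=C$. Let $\bar\mu$ be the induced map. It sends $\pi\Gamma/\pi C$ onto the line spanned by $\pi$. The remaining map $C/\pi\Gamma\to\mathfrak m/(\mathfrak m^2,\pi)$ is bijective because KS is. So $\bar\mu$ is an isomorphism.

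*Step 1: a logarithm.* Let $B$ be a local $R$-algebra, finite free over $W$, and let $(E,s)\in G(B)$. The splitting $s$ lifts to a quasi-homomorphism $\tilde s$ over $B/\pi$. Put
$$\log(E,s)=\mu_E(\mathbb D(\tilde s)y)\in B[1/\pi].$$
This is $O$-linear and functorial in $B$. For $B=S$ we have $\log\delta(j)=\mu(j)$.

The formula for $\log$ is the same as the formula for the invariant. So the two agree on square-zero thickenings whose induced divided powers are trivial. We use this for $(T)\subset S[T]/T^2$ and for $\pi^3S/\pi^5S$. The second case gives
$$\log\xi(g)\equiv g\pmod{\pi^5S}\qquad\text{for }g\in\pi^3S.\tag{3}$$
Applying $\log$ to $\xi$ over the rings $S[T]/T^N$ gives a series $\ell(T)=\sum_{N\ge1}\ell_NT^N\in S[1/\pi][[T]]$ with
$$\ell_1=1,\qquad \ell([\pi](T))=\pi\ell(T).\tag{4}$$

*Step 2: computing $\ell$.* Let $(E,s)=\xi$. Let $P$ be the value on $W[[T]]$ of $\mathbb D(E_{K[[T]]})_0$. It is an extension of $W[[T]]y$ by $\Gamma[[T]]$, and $\mathbb D(E_{S[[T]]})_0=P\otimes_WS$.

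Choose a lift $\tilde y\in P$ of $y$ that equals $s(y)$ at $T=0$ and lies in $\operatorname{Fil}$ modulo $\pi$. The second condition can be achieved by subtracting an element of $TW[[T]]v$, where $v\in\Gamma\setminus C$. By (C3), $\tau\tilde y\in P$. Hence
$$b:=\tau\tilde y-\tilde y=\sum_{N\ge1}b_NT^N\quad\text{with }b_N\in\Gamma .$$
Write $\mathbb D(\tilde s)y=\tilde y+w$, where $w=\sum_{N\ge1}w_NT^N$ and $w_N\in\Gamma[1/\pi]$. The left side is $\tau$-invariant, so $w=b+\tau w$. That is,
$$w_N=\sum_{i:\ Q^i\mid N}\tau^i\,b_{N/Q^i}.\tag{5}$$

We have $\ell=\mu_E(\tilde y)+\mu(w)$, and $\mu_E(\tilde y)$ has coefficients in $\mathfrak n$. Thus
$$\pi\ell_N\equiv\mu(\pi w_N)\pmod{\mathfrak n^2}.$$
Also, $\ell_1=1$ forces $b_1\notin C$.

By (5), $\pi w_N\in C$ for $N<Q^h$. By (1) and (5), $w_{Q^i}$ generates $\Gamma_i/\Gamma_{i-1}$. If $h<\infty$, then $\pi w_{Q^h}\in\Gamma\setminus C$, as in the proof of Lemma 3(a). In particular, $\pi\ell_N\in\mathfrak n$ for $N<Q^h$, and $\pi\ell_{Q^h}\in S^\times$ if $h<\infty$.

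*Step 3: proof of (a) and (b).* By Step 2, it suffices to show that $a_N\equiv\pi\ell_N\pmod{\mathfrak n^2}$ for $N\le Q^h$. We use induction on $N$, so that $a_1,\dots,a_{N-1}\in\mathfrak n$. By (4),
$$\pi\ell_N-a_N\in\sum_{i=2}^N\ell_i\,\mathfrak n^i .$$
For $i<Q^h$ we have $\ell_i\mathfrak n^i\subset\pi^{-1}\mathfrak n^{i+1}=\mathfrak n^i$. For $i=Q^h\ge4$ we have $\ell_i\mathfrak n^i\subset\mathfrak n^{i-1}$. Both lie in $\mathfrak n^2$.

*Step 4: proof of (c).* Since $Q\ge4$, part (a) gives $a_2\in\mathfrak n$. So $[\pi](g)\equiv\pi g\pmod{\mathfrak n^{i+2}}$ for $g\in\mathfrak n^i$ and $i\ge1$. It follows that $[\pi^3](f_j)\equiv\pi^3f_j$ modulo $\mathfrak n^5=\pi^3\mathfrak n^2$. Now (3) gives $\pi^3\mu(j)\equiv\pi^3f_j\pmod{\pi^3\mathfrak n^2}$. Divide by $\pi^3$. ∎

**Corollary 5.** *Let $U\subset\Lambda$ be saturated and let $0\le r\le h$ be finite. Consider $u_0,\dots,u_{r-1}$ together with the $f_e$, for $e$ in a basis of $U$. Their span in $\mathfrak m/\mathfrak m^2$ has dimension $r+\operatorname{rk}U$ if $X_K$ is not supersingular. If $X_K$ is supersingular, it has dimension*
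$$\min\{r+\operatorname{rk}U,\ d+1+\dim_\kappa(U+\pi\Lambda^\vee)/\pi\Lambda^\vee\}.$$

*Proof.* The span is $\bar\mu(\pi N_{r-1}/\pi C)$. Apply Lemma 3. ∎

Put $\Psi_0(T)=[\pi](T)/T$. By linearity of $\delta$, for every $j\in\Lambda$,
$$f_{\pi^aj}=f_j\prod_{i=0}^{a-1}\Psi_0(f_{\pi^ij}).\tag{6}$$

**Corollary 6.** *If $j\notin\pi\Lambda$, all $a+1$ factors in (6) lie in $\mathfrak m\setminus\mathfrak m^2$.*

*Proof.* We have $j\notin\pi C$, so $\bar\mu(j)\ne0$. The other factors are congruent to $\pi$ modulo $\mathfrak m^2$, because $a_2\in\mathfrak m$. ∎

This already proves that difference divisors are regular.

## 5. Equations for difference cycles

For a lattice $L\subset\Lambda$ put $I_L=(f_j:j\in L)$. By linearity of $\delta$, it suffices to let $j$ run through a basis. Put $I_L=R$ if $L\subset\Lambda[1/\pi]$ is not contained in $\Lambda$. Let $I_L^\circ=(I_L:\prod I_{L'})$, with $L'$ as in the definition of $\mathcal D(L)$.

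Ideal quotients commute with flat base change. So when $R=\widehat{\mathcal O}_{\mathcal N,x}$, the ideals $I_L$ and $I_L^\circ$ define $\mathcal Z(L)$ and $\mathcal D(L)$, by (2).

Let $L\subset\Lambda$ have rank $m$. Choose a basis $e_1,\dots,e_m$ such that $e_1,\dots,e_r$ give a basis of the kernel of $L/\pi L\to\Lambda/\pi\Lambda$. The span $U$ of $e_{r+1},\dots,e_m$ is then saturated in $\Lambda$.

Put $z_i=f_{e_i/\pi}$ for $i\le r$. For $\alpha\in\kappa^i$ put $z_\alpha=[\alpha_1]z_1+_G\dots+_G[\alpha_i]z_i$, using Teichmüller representatives. For $0\le i\le r$ define
$$P_i(T)=\prod_{\alpha\in\kappa^i}(T-z_\alpha).$$
Let $\Psi_i\in R[[T]]$ be the quotient in the Weierstrass division of $[\pi](T)$ by $P_i(T)$. Put
$$g_i=\Psi_{i-1}(z_i),\qquad J=(g_1,\dots,g_r,\,f_{e_{r+1}},\dots,f_{e_m}).$$

We take the coordinate on $G$ to be $O$-typical. This means that $G$ is a specialization of Hazewinkel's formal $O$-module over $O[v_1,v_2,\dots]$, for which
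$$u_i\equiv v_i\pmod{\pi,v_1,\dots,v_{i-1}}.$$
Every formal $O$-module law is strictly isomorphic to such a specialization [GH, §5].

**Lemma 7.**

(a) *$g_i\equiv u_{i-1}\pmod{\mathfrak m^2}$ for $i\le\min(r,h)$. If $r>h$, then $g_{h+1}$ is a unit.*

(b) *$[\pi](T)\equiv P_i(T)\Psi_i(T)$ modulo $(g_1,\dots,g_i)$, for $0\le i\le r$.*

*Proof.* (a) Modulo $\mathfrak m$ we have $P_i=T^{Q^i}$. So for $i\le h$, the series $\Psi_i$ has order $Q^h-Q^i$ modulo $\mathfrak m$. For $i=h$ it is therefore a unit.

For $i<h$ this order exceeds $Q^i$. Hence $g_{i+1}\equiv\Psi_i(0)\pmod{\mathfrak m^2}$. Comparing coefficients of $T^{Q^i}$ in the division gives $\Psi_i(0)\equiv u_i\pmod{\mathfrak m^2}$.

(b) Weierstrass division commutes with specialization. So we may replace $R$ by $R[[s_1,\dots,s_r,Z_1,\dots,Z_r]]$, replace $v_l$ by $v_l+s_l$ for $l\le r$, and replace $z_l$ by $Z_l$. Part (a) still holds, since its proof used only the height of $G$ over the residue field.

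We use induction on $i$. The case $i=0$ is clear, and for $i>h$ the ideal is the unit ideal. Let $1\le i\le h$. By (a) and the congruence for the $u_l$, the elements $g_1,\dots,g_i,Z_1,\dots,Z_r$ are part of a regular system of parameters. So the quotient by $(g_1,\dots,g_i)$ is a domain. In it the $Q^i$ elements $z_\alpha$ are distinct, since their linear terms are.

By induction, $[\pi](Z_l)=P_{l-1}(Z_l)g_l=0$ in this domain for $l\le i$. So every $z_\alpha$ is a root of $[\pi]$, and hence of the remainder in the division by $P_i$. That remainder has degree less than $Q^i$, so it vanishes. ∎

**Proposition 8.** *Suppose $I_L$ has height $m$. Then $I_L^\circ=J$. Moreover:*

(a) *If $X_K$ is not supersingular, then $R/I_L^\circ$ is zero or regular.*

(b) *If $X_K$ is supersingular, the $m$ generators of $J$ lie in $\mathfrak m$. Their span in $\mathfrak m/\mathfrak m^2$ has dimension $\min\{m,\ m+d+1-c\}$, where $c=\dim_\kappa(L\cap\pi\Lambda^\vee)/\pi L$.*

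*Proof.* Among the lattices $L'$ in the definition, those contained in $\Lambda$ are
$$L+O\pi^{-1}\Big(e_i-\sum_{l<i}\alpha_le_l\Big),\qquad 1\le i\le r,\quad\alpha\in\kappa^{i-1}.$$
For these, $I_{L'}=I_L+(z_i-z_\alpha)$, because $z_i-_Gz_\alpha$ is a unit multiple of $z_i-z_\alpha$. Hence
$$I_L^\circ=(I_L:\Delta),\qquad \Delta=\prod_{i=1}^rP_{i-1}(z_i).$$

By Lemma 7(b), for $i\le r$,
$$f_{e_i}=[\pi](z_i)\equiv P_{i-1}(z_i)\,g_i\pmod{g_1,\dots,g_{i-1}}.$$
So the generators of $I_L$ are obtained from those of $J$ by a triangular matrix of determinant $\Delta$. Cramer's rule gives $I_L\subset J\subset I_L^\circ$. If $J=R$, then $I_L^\circ=J$.

Otherwise both lists of generators are regular sequences, and we use the usual linkage argument. Comparing Koszul complexes identifies multiplication by $\Delta$, as a map $R/J\to R/I_L$, with the natural map
$$\operatorname{Ext}^m(R/J,R)\to\operatorname{Ext}^m(R/I_L,R).$$
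Its kernel is a quotient of $\operatorname{Ext}^{m-1}(J/I_L,R)$. This group is zero because $J/I_L$ is supported in codimension at least $m$. Thus $J=I_L^\circ$.

Parts (a) and (b) now follow from Lemma 7(a) and Corollary 5. For (b), note that $U$ and $L$ have the same image in $\Lambda/\pi\Lambda^\vee$, and this image has dimension $m-c$. ∎

## 6. Non-closed points

We return to $W=O_{\breve F}$. Fix $x\in\mathcal Z(L)(k)$ and put $R=\widehat{\mathcal O}_{\mathcal N,x}$. Divisible modules and their homomorphisms over complete local rings algebraize, so we regard $X$ as living over $\operatorname{Spec}R$.

**Lemma 9.** *$\operatorname{Spec}(R/I_L)[1/\pi]$ is empty or regular of pure codimension $m$.*

*Proof.* It suffices to check this at maximal ideals of $R[1/\pi]$. Such an ideal comes from a prime $\mathfrak q\supset I_L$ for which $B=R/\mathfrak q$ is finite flat over $W$. By rigidity, $\mathbb D(X_B)_0[1/\pi]=\mathbb V\otimes_FB[1/\pi]$. So the vectors $\mathbb D(e_i)y\in\operatorname{Fil}(X_B)_0$ are linearly independent.

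Apply (2) and (C2) to the dual numbers over $B$. A $W$-derivation $\partial:R\to B$ kills $f_{e_i}$ if and only if $\mathrm{KS}(\partial)$ kills $\mathbb D(e_i)y$. Hence $df_{e_1},\dots,df_{e_m}$ are independent at $\mathfrak q$. ∎

Now let $\mathfrak p\supset I_L+(\pi)$ be a prime. Let $K$ be an algebraic closure of its residue field $k(\mathfrak p)$, and let $W'$ be the ring of $O_{F_0}$-Witt vectors of $K$. The Frobenius lift $t_i\mapsto t_i^q$ gives a $W$-algebra map $R\to W'$ lifting $R\to K$. Taylor expansion then gives
$$\phi:R\xrightarrow{\ t\mapsto t+t'\ }R[[t']]\longrightarrow R':=W'[[t'_1,\dots,t'_{n-1}]].$$
Since KS is an isomorphism, $\phi^*X$ is the universal deformation of $X_K$. We mark the objects of §§2–5 attached to $X_K$ with a prime.

As $k$ is perfect, the differential
$$\mathfrak p/(\mathfrak p^2,\pi)\otimes k(\mathfrak p)\longrightarrow\bigoplus_i k(\mathfrak p)\,dt_i$$
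is injective. So $\phi$ sends a regular system of parameters of $R_{\mathfrak p}$ to part of one of $R'$. Therefore $R_{\mathfrak p}\to R'$ is faithfully flat.

**Lemma 10.**

(a) *$I_LR'=I'_L$ and $I_L^\circ R'=(I'_L)^\circ$.*

(b) *If $X_K$ is not supersingular, then $\dim R/\mathfrak p\le n-m-1$.*

(c) *If $X_K$ is supersingular, then $\dim R/\mathfrak p\le d'$ and $2d'+1\le n-m+t(L)$.*

*Proof.* Put
$$\Lambda_{\mathfrak p}=\{j\in\Lambda_x:f_j\in\mathfrak p\}=\operatorname{Hom}_O(Y_{R/\mathfrak p},X_{R/\mathfrak p}).$$
A homomorphism of finite flat group schemes over a domain vanishes if it vanishes at the geometric generic point. Applying this to the groups $Y[\pi^a]$ shows that $\Lambda_{\mathfrak p}$ embeds in $\Lambda'$ as a saturated sublattice. The embedding preserves the hermitian forms.

(a) Let $j\in\Lambda_{\mathfrak p}$ be primitive and let $a\ge0$. By (2), $\phi(f_{\pi^aj})$ divides $f'_{\pi^aj}$. By (6), the first element is a product of $a+1$ non-units, because each factor lies in $\mathfrak p$. By Corollary 6, the second is a product of $a+1$ primes. So they generate the same ideal.

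Elements of $\Lambda_{\mathfrak p}[1/\pi]\setminus\Lambda_{\mathfrak p}$ give the unit ideal on both sides. Hence $I_{L'}R'=I'_{L'}$ for every lattice $L'\subset L_F$. The statement about $I_L^\circ$ follows by flatness.

(b) The ideal $\mathfrak pR'$ is generated by $\operatorname{ht}\mathfrak p$ elements. It contains $\pi$ and all $f'_j$ with $j\in\Lambda_{\mathfrak p}$. Corollary 5, with $r=1$ and $U=\Lambda_{\mathfrak p}$, gives $\operatorname{ht}\mathfrak p\ge m+1$.

(c) The universal extension $E$ over $R[[T]]$ has a unique splitting $s_0$ along $T=0$ that lifts $s$. The pull-back of $(E,s_0)$ to $R'[[T]]$ is a coordinate on $G'$. The push-out of $E$ by $\pi$ is isomorphic to its base change under $T\mapsto[\pi](T)$, and by rigidity this isomorphism respects $s_0$. Pulling it back gives $[\pi]_{G'}=\phi([\pi]_G)$.

Since $h'=\infty$, Proposition 4(a) shows that all coefficients of $[\pi]_G$ lie in $\mathfrak p$. Hence $\pi\Lambda_x\subset\Lambda_{\mathfrak p}$. So $\Lambda_{\mathfrak p}$ has rank $n$ and equals $\Lambda'$. Corollary 5, with $r=1$ and $U=\Lambda'$, now gives $\operatorname{ht}\mathfrak p\ge n-d'$.

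Finally, comparing the ranks modulo $\pi$ of the forms on $L\subset\Lambda'$ gives $m-t(L)\le n-2d'-1$. ∎

## 7. Proof of Theorem 1

**(1)** By Lemma 10(b), (c) and the hypothesis $t(L)\le n-m+2$, we have $\dim R/(I_L,\pi)\le n-m$. Together with Lemma 9, this shows that $I_L$ has height $m$. By Proposition 8(b), $I_L^\circ\supset I_L$ is a proper ideal with $m$ generators. This proves (1).

**(2)** The formula for the embedding dimension follows from Proposition 8(b).

Formal smoothness means that $\pi$ and the $m$ generators of $J$ are independent in $\mathfrak m/\mathfrak m^2$. If $L$ is not saturated in $\Lambda_x$, this fails because $g_1\equiv\pi$. If $L$ is saturated, apply Corollary 5 with $r=1$ and $U=L$. The span has dimension $\min\{m+1,\ m+d(x)+1-c_x(L)\}$, which gives the stated criterion.

**(3)** Let $\mathfrak p$ be a singular point of $\operatorname{Spec}R/I_L^\circ$. If $\pi\notin\mathfrak p$, then $(R/I_L)_{\mathfrak p}$ is regular by Lemma 9. Its quotient $(R/I_L^\circ)_{\mathfrak p}$ has the same dimension and so equals it. Hence $\pi\in\mathfrak p$.

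By Lemma 10(a) and flatness, $I'_L$ has height $m$. Regularity descends along faithfully flat maps, so $R'/(I'_L)^\circ$ is nonzero and not regular. By Proposition 8, $X_K$ is supersingular and $d'+2\le c'\le t(L)$. Lemma 10(c) gives $\dim R/\mathfrak p\le t(L)-2$.

**(4)** Suppose $t(L)\le n-m$. Lemma 10 now gives $\dim R/(I_L,\pi)\le n-m-1$. The rings $R/I_L$ and $R/I_L^\circ$ are Cohen–Macaulay of dimension $n-m$, so both are flat over $W$. By Lemma 9, $R/I_L$ is reduced. By (3), the singular locus of $R/I_L^\circ$ has codimension at least two. So this local ring is a normal domain, by Serre's criterion.

The same holds for every $L'$ with $L\subset L'\subset L_F\cap\Lambda_x$, since $t(L')\le t(L)$.

For a minimal prime $\mathfrak p$ of $I_L$, put $L(\mathfrak p)=\{j\in L_F\cap\Lambda_x:f_j\in\mathfrak p\}$. Since $I_{L'}$ is radical, $I_{L'}^\circ$ is the intersection of those minimal primes of $I_{L'}$ that contain no $I_{L''}$ with $L'\subsetneq L''\subset L_F$. These are exactly the minimal primes $\mathfrak p$ of $I_L$ with $L(\mathfrak p)=L'$. As $I_{L'}^\circ$ is prime, there is exactly one of them. So $L'\mapsto I_{L'}^\circ$ is a bijection onto the minimal primes of $I_L$. ∎

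## 8. Proof of Theorem 2, and optimality

Put $t=t(L)$.

**The regular cases.** If $t\le1$, Theorem 1 applies and $c_x(L)\le1$ for all $x$. So $\mathcal D(L)$ is regular.

Let $L\cong\langle1,\dots,1,\pi,\pi\rangle$. A singular point would have $d(x)=0$ and $c_x(L)=2$. Then $\pi\Lambda_x^\vee$ would contain the summand $\langle\pi,\pi\rangle$. This is impossible, because $\pi\Lambda_x^\vee\cong\langle\pi,\pi^2,\dots,\pi^2\rangle$.

**The singular cases.** Let $L$ be any other nondegenerate lattice as in Theorem 1. We find a singular point.

By Lemma 3(b), the discriminant of $\mathbb V$ has odd valuation. So the maximal integral lattices $\Lambda\subset\mathbb V$ are those isometric to $\langle\pi,1,\dots,1\rangle$. Each of them equals $\Lambda_x$ for a point with $d(x)=0$, namely the point with Dieudonné module $\Lambda_W^\vee\oplus\mathbf V^{-1}\Lambda_W$. In particular $\mathcal Z(L)\ne\emptyset$.

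*Suppose $m+t=n+2$.* Take any $x\in\mathcal Z(L)(k)$, and write $c=c_x(L)$ and $d=d(x)$. The image of $L$ in the nondegenerate space $\Lambda_x/\pi\Lambda_x^\vee$ has dimension $m-c$, and its radical has dimension $t-c$. Hence
$$(t-c)+(m-c)\le n-2d-1 .$$
This gives $c\ge d+2$, so $x$ is singular.

*Suppose $m+t\le n+1$.* By Witt's theorem, it suffices to embed $L$ isometrically in $\Lambda=\langle\pi,1,\dots,1\rangle$ so that $\dim_\kappa(L\cap\pi\Lambda^\vee)/\pi L\ge2$. Diagonalize $L$, and put $\Lambda_0=\langle\pi,1,1\rangle$, so that $\pi\Lambda_0^\vee\cong\langle\pi,\pi^2,\pi^2\rangle$. Recall that $\langle1,1\rangle$ has a hyperbolic basis $e,f$ and represents every element of $O_{F_0}$. One of the following holds.

* $L$ has an orthogonal summand $L_0=\langle\pi^a,\pi^b\rangle$ with $a\ge1$ and $b\ge2$. Then $L_0$ embeds in $\pi\Lambda_0^\vee$. If both exponents are even, use the two summands $\langle\pi^2\rangle$. Otherwise we may assume that $a$ is odd and $b\geq2$, and we use $\langle\pi\rangle$ and $\langle\pi^2,\pi^2\rangle$.
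* $L$ has an orthogonal summand $L_0=\langle\pi,\pi,\pi\rangle$. Embed it as $\langle\pi\rangle\oplus(Oe+O\pi f)\subset\Lambda_0$. It then contains $\pi\Lambda_0^\vee$ with colength one.

In both cases $(L_0\cap\pi\Lambda_0^\vee)/\pi L_0$ has dimension two. Embed each remaining diagonal summand in its own copy of $\langle1\rangle$ if it is unimodular, and in its own copy of $\langle1,1\rangle$ otherwise. This uses rank at most $3+(m-t)+2(t-2)\le n$, so it gives the required embedding. ∎

**Optimality of the bounds in Theorem 1.** Take $F_0=\mathbb Q_p$ with $p$ odd. Kudla and Rapoport [KR, §4] show that an integral lattice $\tilde L$ of rank $n$ satisfies
$$\dim\mathcal Z(\tilde L)_{\rm red}=\lfloor(t(\tilde L)-1)/2\rfloor .$$
Adding $n-m$ sufficiently divisible vectors to $L$ gives such a lattice with $t(\tilde L)=t(L)+n-m$.

If $m+t(L)\ge n+1$, the special fibre of $\mathcal Z(L)$ therefore has dimension at least $n-m$. By Lemma 9, $\mathcal Z(L)$ is then not flat. If $m+t(L)\ge n+3$, then $\mathcal Z(L)$ has dimension greater than $n-m$. So Theorem 1 covers exactly the special cycles of the expected codimension, and part (4) covers exactly the flat ones.

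## References

[A] M. Artin, *Supersingular K3 surfaces*, Ann. Sci. ÉNS 7 (1974).

[ACZ] T. Ahsendorf, C. Cheng, T. Zink, *$\mathcal O$-displays and $\pi$-divisible formal $\mathcal O$-modules*, J. Algebra 457 (2016).

[BBM] P. Berthelot, L. Breen, W. Messing, *Théorie de Dieudonné cristalline II*, Lecture Notes in Math. 930.

[D] V. Drinfeld, *Elliptic modules*, Mat. Sbornik 94 (1974).

[F] L. Fargues, in L. Fargues, A. Genestier, V. Lafforgue, *L'isomorphisme entre les tours de Lubin–Tate et de Drinfeld*, Progr. Math. 262.

[GH] B. Gross, M. Hopkins, *Equivariant vector bundles on the Lubin–Tate moduli space*, Contemp. Math. 158 (1994).

[HM] B. Howard, K. Madapusi, *Kudla's modularity conjecture on integral models of orthogonal Shimura varieties*, arXiv:2211.05108.

[KR] S. Kudla, M. Rapoport, *Special cycles on unitary Shimura varieties I. Unramified local theory*, Invent. Math. 184 (2011).

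[LZa] C. Li, W. Zhang, *Kudla–Rapoport cycles and derivatives of local densities*, J. Amer. Math. Soc. 35 (2022).

[LZu] C. Li, Y. Zhu, *Remarks on the arithmetic fundamental lemma*, Algebra Number Theory 11 (2017).

[Ma] K. Madapusi, *Connected components of special cycles on Shimura varieties*, arXiv:2505.02084.

[Me] W. Messing, *The crystals associated to Barsotti–Tate groups*, Lecture Notes in Math. 264.

[Mo] B. Moonen, *Serre–Tate theory for moduli spaces of PEL type*, Ann. Sci. ÉNS 37 (2004).

[O] A. Ogus, *Supersingular K3 crystals*, Astérisque 64 (1979).

[T] U. Terstiege, *On the regularity of special difference divisors*, arXiv:1209.1286.

[V] I. Vollaard, *The supersingular locus of the Shimura variety for GU(1,s)*, Canad. J. Math. 62 (2010).

[Z] B. Zhu, *The regularity of difference divisors*, Math. Ann. 391 (2025), 1433–1466.
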